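# On Staying Connected in Dynamic Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a random geometric graph with moving vertices stays connected throughout a time interval. The vertices follow independent copies of a continuous stationary process, subject to a bound on short displacements and a condition on two-time marginals. No Markov property is assumed, and the density may vanish at the boundary. We prove that isolated vertices are the only obstruction at all times simultaneously, and that their sets of isolation times are close in total variation to a Poisson process. This gives an exponential law for the time to the first disconnection. It also gives Gumbel laws for the radius needed to stay connected under Random Walk, Brownian and Random Waypoint mobility. For translation-invariant motions of bounded speed, the connectivity and disconnectivity periods converge to the idle and busy periods of an explicit infinite-server queue.

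## 1 Introduction

A *random geometric graph* has $n$ independent random points as its vertices, with an edge between any two at distance at most $r$. Its connectivity is well understood. Penrose [11] proved that, for uniform points on the two-dimensional torus, the graph becomes connected with high probability at the radius where the last isolated vertex disappears. At that radius, $\pi nr^2-\log n$ has a Gumbel limit; see also [7, 12]. Penrose and Yang [13] extended the theory to smooth domains and to densities bounded away from zero. Vanishing densities are discussed by Dettmann [4].

In a mobile network the vertices move, and connectivity at one given instant is no longer enough. Santi and Blough [17] asked for the radius which keeps the network connected during its operation, and studied it by simulation. Much attention has gone to the *Random Waypoint* model, in which each vertex travels in straight lines between independent uniform destinations. Santi [16] showed that, without pauses, this model needs a radius of larger order than $\sqrt{\log n/n}$ even at a single instant. Approximations for its probability of connectivity and its mean connectivity period were proposed in [2, 9].

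The rigorous study of the dynamic problem was begun by Díaz, Mitsche and Pérez [5]. They treated the *Random Walk* model on the torus, in which vertices move at constant speed and periodically choose new directions. With $r$ at the static threshold, they computed the expected lengths of the periods of connectivity and disconnectivity. They proposed other radii and waypoint mobility as further problems. Their method compares two consecutive steps, so it does not give the probability of staying connected during an interval. Later work [6, 14, 18] concerns percolation and broadcasting at bounded average degree, where the graph is typically disconnected. We know of no earlier limit law for the radius needed to stay connected, or for the time until connectivity is lost.

Our main result (Theorem 3.1) solves this problem for a general class of motions. If $\Lambda(T)$ is the expected number of vertices which are isolated at some time in $[0,T]$, then
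$$\mathbf P(\text{the graph is connected throughout }[0,T])=e^{-\Lambda(T)}+o(1)$$
for every $T=T(n)$. The theorem describes the whole random set of times at which the graph is disconnected. It holds in every dimension $d\ge2$, and for all radii from the static threshold up to minimum expected degree $n^{o(1)}$. Theorem 3.2 deduces the dynamic form of Penrose's theorem and the exponential law of the first disconnection.

For a fixed interval, the radius needed to stay connected is given by the following table. In each row the two sides differ by a bounded deterministic term plus an asymptotically Gumbel variable. The first row is Penrose's theorem, and the others are proved in Section 5.

| Planar model | Radius needed |
|---|---|
| No motion, torus | $\pi nr^2\approx\log n$ |
| Random Walk, torus | $\pi nr^2\approx\frac32\log n+\frac12\log\log n$ |
| Brownian motion, torus | $\pi nr^2\approx2\log n+\log\log n$ |
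| Random Waypoint, unit disc | $\frac{15}{8\pi}nr^3\approx\frac23\log n-\frac23\log\log n$ |
| Random Waypoint, convex polygon $D$ | $b_Dnr^3\approx\frac13\log n-\frac43\log\log n$ |

Theorem 4.2 gives the limit distributions of the periods whose means were studied in [5].

There are two difficulties. First, larger components must be excluded at a continuum of times. We do this with a static theorem which survives adversarial perturbation of the points (Theorem 2.1). It keeps the classification of components by diameter used in [5, 12]. Second, over a long interval every vertex may meet every other, so there is no spatial independence. We work with a Poisson process of trajectories, and combine the double-sum method of Pickands [15] with Stein's method [1], using a resampling coupling in the spirit of [3].

All asymptotics are as $n\to\infty$, and a.a.s. means with probability $1-o(1)$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $a=\Theta(b)$. We write $B(x,\rho)$ for the closed ball, $B_x=B(x,r)$, and $\theta_d$ for the volume of the unit ball. The Gumbel law has distribution function $\exp(-e^{-u})$.

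## 2 Static Properties

Fix $d\ge2$. The domain $D$ is the torus $[0,1)^d$, a convex polytope, or a convex body with $C^1$ boundary. The vertices have a fixed density $f=gf_0$, where $g$ is continuous and positive on $D$. On the torus $f_0=1$. Otherwise $f_0$ is bounded and, for some $a\ge0$,
$$f_0((1-t)x+ty)\ge(1-t)^af_0(x)\qquad(x,y\in D,\ 0\le t<1).\tag{1}$$
Nonnegative concave functions satisfy (1), and so do their positive powers and products. In particular $f$ may vanish on $\partial D$.

Let $\nu=nf(x)\,dx$, and define
$$m(x)=\nu(B_x),\qquad L=\min_Dm,\qquad \mu=\int e^{-m}\,d\nu,\qquad\delta=r/L .$$
Thus $L$ is the minimum expected degree. Throughout the paper we assume, for some $c_0>0$, that
$$c_0\log n\le L\le n^{o(1)}.\tag{2}$$
In particular $r\to0$.

**Lemma 2.1.** *Fix $K\ge2$. The following hold uniformly in $x\in D$.*

1. *We have $nf\le Cm(x)r^{-d}$ on $B(x,Kr)$. Also $\nu(B(y,ur))\ge cu^{d+a}m(x)$ for $y\in D\cap B(x,Kr)$ and $0<u\le1$.*
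2. *There is a spherical cap $\Gamma_x$ of fixed size such that the sector $\Sigma_x=\{x+\rho e: r/2\le\rho\le2r,\ e\in\Gamma_x\}$ lies in $D$, at distance at least $cr$ from $\partial D$. On it, $nf\ge cm(x)r^{-d}$.*
3. *For every point $y$, $\operatorname{Vol}(\Sigma_x\cap(B_x\triangle B_y))\ge cr^{d-1}\min(|x-y|,r)$.*

*Proof.* Every $x\in D$ is the apex of a circular cone in $D$ of fixed aperture and height. Take for $\Gamma_x$ the cap with the same axis and half the aperture.

If $B(z,h)\subset D$ and $y\in D$, prolong the segment from $y$ to $z$ by $h$. Then (1) gives
$$f_0(z)\ge\Big(\frac h{h+|z-y|}\Big)^af_0(y).\tag{3}$$
So the infimum of $f$ on $\Sigma_x$ is comparable to its supremum on $B(x,Kr)$. Since $\operatorname{Vol}(\Sigma_x\cap B_x)\asymp r^d$, both are comparable to $m(x)/(nr^d)$. Applying (3) on the sector at $y$ of scale $ur$ completes Statements 1 and 2.

For Statement 3, rescale so that $x=0$ and $r=1$. For small $|y|$, the ray in direction $e$ leaves $B_y$ at distance $1+y\cdot e+O(|y|^2)$, and $\int_{\Gamma_x}|y\cdot e|\,de\ge c|y|$. For the other $y$ we use compactness. The volume is continuous in $y$ and constant for $|y|>3$. It is positive for $y\ne0$, because a spherical cap determines the centre of its sphere. ∎

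By (3), $f$ is continuous in the interior of $D$ and $f\ge c\operatorname{dist}(\cdot,\partial D)^a$. Hence (2) implies $n^{-1}\le r\le n^{-c}$. By the lemma, for $|x-y|=O(r)$ we have $m(y)\asymp m(x)$ and $|m(x)-m(y)|\le Cm(x)|x-y|/r$. Also, for all $x,y\in D$,
$$\nu(B_x\cup B_y)-\tfrac12\big(m(x)+m(y)\big)=\tfrac12\nu(B_x\triangle B_y)\ge cL\min(|x-y|/r,1).\tag{4}$$

For a constant $A$, let $R_A=\{x:m(x)\le AL\}$. Suppose that points $x_j\in R_A$ are given, with $O(1)$ of them in any ball of radius $r$. Integrating $e^{-m}$ over the balls $B(x_j,\delta)$ gives
$$\sum_je^{-m(x_j)}\le L^C\mu .\tag{5}$$
In particular $\mu\ge e^{-2L}$ for large $n$.

Call a quantity *negligible* if it is $O(n^{-10}e^{-4L})$. By (2), $n^Ce^{-KL}$ is negligible if $K$ is large enough. Thus for large $A$ the complement of $R_A$ makes a negligible contribution to $\mu$, and the expected number of isolated vertices is $(1+o(1))\mu$. We often use that $n-O(1)$ independent vertices avoid a set $U$ with probability $O(e^{-\nu(U)})$.

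The next lemma says that cutting off a set of diameter $\Theta(r)$ costs strictly more than isolating a suitable point nearby.

**Lemma 2.2.** *Fix $0<\epsilon<K$. There is $\gamma>0$ such that the following holds for large $n$. For every finite $S\subset D$ with diameter in $[\epsilon r,Kr]$, there is $x\in D$ within $r/\gamma$ of $S$ such that*
$$\nu\{z:\gamma r<\operatorname{dist}(z,S)<(1-\gamma)r\}\ge(1+\gamma)m(x).$$

*Proof.* Otherwise take counterexamples with $\gamma\to0$ and $n\to\infty$. Rescale space by $1/r$ about a point $x_0\in S$, and divide $\nu$ by $m(x_0)$.

Along a subsequence, the domains converge to a translate of a closed convex cone $\mathcal K$ with nonempty interior. For the torus or a $C^1$ body, this is the whole space or a half-space. For a polytope, the facets within $O(r)$ of $x_0$ have a common point within $O(r)$ of $x_0$, which serves as the apex. Put the origin at the apex of the limit.

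We may also assume that the sets converge to a compact $S\subset\mathcal K$ with at least two points, and that the densities converge weak-$*$ in $L^\infty_{\rm loc}$. By (3), the limit measure $\nu_\infty$ has a positive density on $\mathcal K$. Moreover,
$$\nu_\infty(U+p)\ge\nu_\infty(U)\qquad(U\subset\mathcal K,\ p\in\mathcal K).$$
To see this, apply (1) with $t=1/k$ to interior points $z$ and $z+kp$, pass to the limit, and let $k\to\infty$.

Put $W=\{z\in\mathcal K:0<\operatorname{dist}(z,S)<1\}$ and $B=\{z\in\mathcal K:0<|z|<1\}$. We show that $\nu_\infty(W)>\nu_\infty(B)$. Taking $x$ to converge to the apex then gives a contradiction.

*Case 1 ($\mathcal K$ contains a line $\mathbb Ru$).* Choose distinct $p_+,p_-\in S$ maximizing $u\cdot p$ and $-u\cdot p$ respectively. The sets $E_\pm=p_\pm+\{z\in B:\pm u\cdot z>0\}$ are disjoint subsets of $W$, of total mass at least $\nu_\infty(B)$.

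If $u\cdot p_+>u\cdot p_-$, consider $\{z\in\mathcal K:u\cdot p_-<u\cdot z<u\cdot p_+\}$. This set is connected and unbounded, and has $p_+$ in its closure, so it meets $W$. If $u\cdot p_+=u\cdot p_-$, then $W$ also contains the translate $E_++p_--p_+$. In both situations $W$ has additional positive mass.

*Case 2 ($\mathcal K$ contains no line).* Choose $u$ with $u\cdot z>0$ on $\mathcal K\setminus\{0\}$, and let $p\in S$ maximize $u\cdot p$. Then $p\ne0$ and $p+B\subset W$. Take $v\in\mathcal K$ not parallel to $p$, and put $w=v-sp$ with $s$ maximal subject to $w\in\mathcal K$. For small $\beta>0$, the point $p+\beta(w-\beta p)$ lies in $W$ but outside the closed set $p+\mathcal K$. Again there is additional positive mass. ∎

Now let $(X_i,\omega_i)$, $1\le i\le n$, be independent copies of a pair $(X,\omega)$. Here $X$ has density $f$, and the mark $\omega\ge0$ satisfies $\mathbf P(\omega>u\mid X)\le C_0e^{-u^2/C_0}$. A *perturbation* is any geometric graph with radius in $[r,r+C_0\delta]$ on points $X_i'\in D$ with $|X_i'-X_i|\le\delta\omega_i$. It may depend on the whole sample. Call a graph *split* if it has two components with at least two vertices each.

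**Theorem 2.1.** *There are constants $K,A$, independent of $C_0$, with the following properties.*

1. *Outside an event of negligible probability, every perturbation has at most one component of diameter greater than $Kr$, and all vertices of components of diameter at most $Kr$ have $X_i\in R_A$.*
2. *The probability that some perturbation is split is $O(\mu L^{1-d})$.*

*Proof.* Outside a negligible event all marks are at most $L^{2/3}$, so all displacements are $o(r)$.

*Part 1 (large components).* Given a perturbation, take $r''$ slightly larger than its radius, and smaller than every distance between nonadjacent vertices. Let $V$ be the set of points of $D$ at distance at least $r''/2$ from all $X_i'$. By convexity, the components of the graph correspond to those of $D\setminus V$. On the torus we lift everything to $\mathbb R^d$.

Suppose that a component of $V$ contains $z_0$ and leaves $B(z_0,kr)$, where $k$ is an integer. It then contains points $z_j$ with $|z_j-z_0|=jr$ for $j\le k$. The balls $B(z_j,r/3)$ are disjoint and contain no $X_i$. Each contains a ball of radius $r/4$ centred on a fixed $(r/20)$-net of $D$, and such a ball has mass at least $cL$. The probability of this is $O(r^{-d}e^{-ckL})$, which is negligible for a large constant $k$.

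We use the Phragmén–Brouwer property of convex sets: if a closed subset separates two points, then one of its components does [19, Chapter II]. Hence any two components of the graph are separated by a subset of some ball $B(z,kr)$. A convex body is bi-Lipschitz equivalent to a ball. So for a suitable $K$, any two points outside $B(z,Kr/2)$ are joined by a path in the domain which avoids $B(z,kr)$. One of the two components therefore lies in $B(z,Kr/2)$.

*Part 2 (location).* Let $S$ be a component of diameter at most $Kr$, and take $z\in D$ at distance $r/2$ from it. Then $B(z,r/3)$ contains no $X_i$. It contains a ball of radius $r/4$ centred on the net, whose mass is at least $cm(X_i)$ for every vertex $i$ of $S$. So the probability that some such $X_i$ lies outside $R_A$ is $O(r^{-d}e^{-cAL})$. Taking $A$ large proves Statement 1.

*Part 3 (diameter between $\epsilon r$ and $Kr$).* Take $\gamma$ from Lemma 2.2 with parameters $\epsilon/2$ and $2K$. Round the component to a subset $S$ of a fixed net of mesh $\min(\gamma,\epsilon)r/8$. The region in Lemma 2.2 then contains no $X_i$, which has probability at most $e^{-\gamma L}e^{-m(x)}$.

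The points $x$ which arise lie in $R_{A'}$ for a constant $A'$, and only $O(1)$ sets $S$ have their point in a given ball of radius $r$. By (5), the total probability is at most $L^Ce^{-\gamma L}\mu$.

*Part 4 (at least two vertices and diameter at most $\epsilon r$).* Let the diameter be attained by vertices with original positions $x,y\in R_A$. Put $\rho=|x-y|\le2\epsilon r$, and let $\bar\omega$ be the sum of their marks.

A vertex adjacent to either of the two belongs to the component, so its distance from each is at most the diameter. Consequently, any other marked point $(z,\omega)$ in $B_x\cup B_y$ lies in $B(x,\rho)$, or within $2\delta(\bar\omega+\omega)$ of one of the spheres $\partial B_x$, $\partial B_y$, $\partial B(x,\rho)$. By Lemma 2.1, these permitted marked points have mass at most $CL(\rho/r)^d+C(1+\bar\omega)$.

Choose $\epsilon$ small. Since $d\ge2$, (4) shows that the forbidden marked points have mass at least
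$$\tfrac12\big(m(x)+m(y)\big)+cL\rho/r-C(1+\bar\omega).$$
Integrate over the two marks, and use $e^{-(m(x)+m(y))/2}\le e^{-m(x)}+e^{-m(y)}$. The probability is at most
$$C\int e^{-m(x)}\int_{\mathbb R^d}Lr^{-d}e^{-cL|x-y|/r}\,dy\,\nu(dx)=O(\mu L^{1-d}).\qquad∎$$

## 3 Dynamic Properties

Let $(X(t))_{t\in\mathbb R}$ be a stationary process with continuous paths in $D$, such that $X(0)$ has density $f$. Its law may depend on $n$. The vertices follow $n$ independent copies of $X$, and $G_t$ is their geometric graph at time $t$. Define
$$m_t(x,y)=n\mathbf P(X(0)\in B_x,\ X(t)\in B_y),\qquad\Delta_t(x,y)=m(x)+m(y)-2m_t(x,y).$$
Our hypotheses involve a time scale $\tau=\tau(n)$.

**(H1)** For every fixed $J$ there is $C$ such that, for all $u\ge0$,
$$\mathbf P\Big(\sup_{0\le t\le J\tau}|X(t)-X(0)|>u\delta\ \Big|\ X(0)\Big)\le Ce^{-u^2/C}.$$

**(H2)** For every fixed $A$ there are $c,C$ such that, for $t\ge\tau$ and $x,y\in R_A$,
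$$\Delta_t(x,y)\ge c\min(t/\tau,L)^c,\qquad m_t(x,y)\le L^C\big((\tau/t)^c+n^{-c}\big).$$

The first says that a vertex moves a distance $O(\delta)$ in time $\tau$. The second says that the occupants of a ball disperse at some polynomial rate, however small the exponent.

Let $I_i\subset[0,T]$ be the set of times at which vertex $i$ is isolated. Let $\Xi$ be the point process whose points are the nonempty sets $I_i$, and put
$$\Lambda(T)=n\mathbf P(I_1\ne\emptyset),\qquad N=1+T/\tau .$$
Until Theorem 3.1 we assume (H1), that $\mu N=O(1)$, and that either (H2) holds or $T=O(\tau)$.

Fix an integer $J$, and divide $[0,T]$ into *windows* $W_j=[t_j,t_j+J\tau]\cap[0,T]$, where $t_j=jJ\tau$. Let $\Xi_J$ be the point process of the nonempty sets $I_i\cap W_j$. If (H2) is not assumed, take $J>T/\tau$. There is then a single window, and the arguments about distinct windows below are not needed.

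Let $\Pi$ be $n$ times the law of $X$. For a path $w$, let $\delta\omega_j(w)$ be its largest distance from $w(t_j)$ during $W_j$. By (H1), Theorem 2.1 applies in each window with these marks. Since $N=O(e^{2L})$ and $\Xi_J$ has at most $nN$ points, a negligible event in each window can be ignored, even in expectations.

In particular, we discard all paths which move farther than $L^{2/3}\delta$ during some interval $[k\tau,(k+1)\tau]$ with $0\le k\le N$. Every remaining path moves $o(r)$ in time $L^{1/4}\tau$. We also consider only those isolated vertices which start their window in $R_A$.

An *index* is a pair $\alpha=(w,j)$ with $x_\alpha=w(t_j)\in R_A$. We write $d\alpha$ for $\Pi$ times counting measure. To an index we attach three sets of paths:
$$\begin{aligned}\mathcal S_\alpha&=\{v:|v(t_j)-x_\alpha|\le r-\delta\omega_j(w)-\delta\omega_j(v)\},\\ \mathcal B_\alpha&=\{v:|v(t_j)-x_\alpha|\le r\},\\ \mathcal U_\alpha&=\{v:|v(t_j)-x_\alpha|\le2r\}.\end{aligned}$$
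The isolation times of $w$ in $W_j$ depend only on the paths in $\mathcal U_\alpha$. There are none if another path lies in $\mathcal S_\alpha$. By Lemma 2.1 and (H1),
$$\Pi(\mathcal U_\alpha)=O(L),\qquad\Pi(\mathcal B_\alpha\setminus\mathcal S_\alpha)\le C_1(1+\omega_j(w)).$$
Put $p_\alpha=\exp\big(-m(x_\alpha)+2C_1(1+\omega_j(w))\big)$. Then
$$e^{-\Pi(\mathcal S_\alpha)}\le p_\alpha\le e^{-L/2},\qquad\int p_{(w,j)}\,\Pi(dw)=O(\mu).\tag{6}$$

For a second index $\beta=(w',j')$, let $\Delta_{\alpha\beta}=\Pi(\mathcal B_\alpha\triangle\mathcal B_\beta)$. Writing the measure of $\mathcal B_\alpha\cup\mathcal B_\beta$ in two ways, we obtain
$$q_{\alpha\beta}:=e^{-\Pi(\mathcal S_\alpha\cup\mathcal S_\beta)}\le\min\Big\{p_\alpha p_\beta e^{\Pi(\mathcal B_\alpha\cap\mathcal B_\beta)},\ (p_\alpha+p_\beta)e^{-\Delta_{\alpha\beta}/2}\Big\}.\tag{7}$$
Call two windows *far* if $|t_j-t_{j'}|\ge L^{C_2}\tau$, where $C_2$ is a large constant, and *near* otherwise.

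**Lemma 3.1.**

1. *Uniformly over far windows,*
$$\Pi(\mathcal U_\alpha\cap\mathcal U_\beta)=o(1),\qquad\int_{\mathcal U_\alpha}p_{(w',j')}\,\Pi(dw')=o(\mu),\qquad\int p_{(w,j)}p_{(w,j')}\,\Pi(dw)=o(\mu^2).$$
2. *If $w\notin\mathcal S_\beta$, then $\Delta_{\alpha\beta}\ge L^c$.*

*Proof. Statement 1.* Let $Q,Q'$ be sets of diameter $O(r)$ which meet $R_A$. By (H2), the paths with $w(t_j)\in Q$ and $w(t_{j'})\in Q'$ have measure $O(L^{-b})$, where $b$ is as large as we wish if $C_2$ is large. This gives the first estimate.

By Hölder's inequality and (H1), the integral of $e^{2C_1(\omega_j+\omega_{j'})}$ over these paths is $O(L^{(1-b)/2})$. Partition $R_A$ by a grid of mesh $\Theta(r)$, bound $e^{-m}$ on each cell by its supremum, and sum using (5). The two integrals are at most $L^{C-b/2}\mu$ and $L^{C-b/2}\mu^2$, with $C$ independent of $b$.

*Statement 2.* If $|t_j-t_{j'}|\ge L^{1/4}\tau$, use (H2). Otherwise every path moves $o(r)$ between the two times, so $w\notin\mathcal S_\beta$ implies $|x_\alpha-x_\beta|\ge r/2$. Also $\mathcal B_\beta$ differs from $\{v:v(t_j)\in B_{x_\beta}\}$ by a set of measure $o(L)$. By (4), $\Delta_{\alpha\beta}\ge cL$. ∎

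Within one window, $q_{\alpha\beta}\le p_\alpha p_\beta$ unless $|x_\alpha-x_\beta|\le2r$. So (6), (7) and Statement 2 give
$$\mathbf E\,\#\{\text{pairs of vertices, each isolated at some time of }[0,J\tau]\}=O(\mu^2)+o(\mu).\tag{8}$$

We write $\|\Xi-\Xi_J\|$ for the number of points in which the two processes differ.

**Lemma 3.2.** *We have $\Lambda(T)\asymp\mu N$ and $\mathbf E\|\Xi-\Xi_J\|\le\epsilon_J+o(1)$, where $\epsilon_J\to0$ as $J\to\infty$.*

*Proof.* The bound $\Lambda(T)=O(\mu N)$ follows from (6), and $\Lambda(T)\ge\Lambda(0)\sim\mu$. This settles the case of a single window, so assume (H2).

Let $a_k$ be the expected number of vertices which are isolated at some time of $[0,\tau]$ and at some time of $[k\tau,(k+1)\tau]$. Use (7) with $J=1$ and $w'=w$. For $k<L^{C_2}$, the second bound and (H2) give $a_k\le C\mu\exp(-c\min(k,L)^c)$, up to a negligible term. For larger $k$, the first bound and Lemma 3.1 give $a_k=o(\mu^2)$. Hence
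$$\sum_{k_0\le k\le N}a_k\le(\epsilon(k_0)+o(1))\mu,\qquad\text{where }\epsilon(k_0)\to0\text{ as }k_0\to\infty.\tag{9}$$

For a large constant $k_0$, apply Bonferroni's inequality to the isolation of vertex 1 at the multiples of $k_0\tau$. This gives $\Lambda(T)\ge(c-o(1))\mu N$, where $c$ does not depend on the bound assumed for $\mu N$.

Among the pairs of intervals $[i\tau,(i+1)\tau]$ at lag $k$, at most $N\min(1,k/J)$ lie in different windows. Therefore
$$\mathbf E\|\Xi-\Xi_J\|\le3N\sum_{1\le k\le N}a_k\min(1,k/J),$$
and (9) completes the proof. ∎

This proof applies equally when the paths form a Poisson process of intensity $\Pi$.

**Proposition 3.1.** *The total variation distance between $\Xi$ and the Poisson process with the same intensity tends to zero.*

*Proof. Part 1 (Poissonization).* Let $\eta$ be a Poisson process of paths with intensity $\Pi$. For $\alpha=(w,j)$, let $h_\alpha(\eta)$ be the set of times in $W_j$ at which $w$ is farther than $r$ from all paths of $\eta$ other than $w$. Let $\Xi(\eta)$ be the point process of the nonempty sets $h_\alpha(\eta)$ with $w\in\eta$.

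Outside a negligible event, both $\eta$ and our $n$ paths can be placed between Poisson processes $\eta^-\subset\eta^+$ of intensities $(1\mp n^{-1/3})\Pi$. An index with $w\in\eta^+$ contributes differently to $\Xi_J$ and $\Xi(\eta)$ only if $\mathcal S_\alpha$ contains no other path of $\eta^-$ and $\mathcal U_\alpha$ meets $\eta^+\setminus\eta^-$. The expected number of such indices is $O(\mu NLn^{-1/3})=o(1)$.

Thus $\mathbf E\|\Xi-\Xi(\eta)\|\le\epsilon_J+o(1)$. This also bounds the distance between the two intensities, and hence between the corresponding Poisson processes. It suffices to approximate $\Xi(\eta)$ with error $O(\epsilon_J)+o(1)$.

*Part 2 (coupling).* We use the following fact from [1]. For a finite measure $\mathbf m$ and a measurable set $\mathcal A$ of configurations, there is a function $\Phi$ whose differences $\nabla_u\Phi(\xi)=\Phi(\xi+u)-\Phi(\xi)$ are at most 1 in absolute value, and which satisfies
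$$1_{\mathcal A}(\xi)-\operatorname{Poisson}_{\mathbf m}(\mathcal A)=\int\nabla_u\Phi(\xi)\,\mathbf m(du)-\sum_{u\in\xi}\nabla_u\Phi(\xi-u).$$

Let $\eta'$ be an independent copy of $\eta$. Let $\eta^\alpha$ agree with $\eta'$ on $\mathcal U_\alpha$ and with $\eta$ elsewhere. Then $\eta^\alpha$ has the law of $\eta$, while $h_\alpha(\eta^\alpha)=h_\alpha(\eta')$ is independent of $\eta$. Take $\xi=\Xi(\eta)$, let $\mathbf m$ be its intensity, and apply the Mecke formula to the expectation of the sum. The required distance is at most
$$2\int\mathbf P\Big(h_\alpha(\eta')\ne\emptyset,\ \ \Xi(\eta^\alpha+w)-h_\alpha(\eta')\ne\Xi(\eta)\Big)\,d\alpha .$$

The two configurations may differ because $w$ contributes in another window. By Lemma 3.2, this accounts for $O(\epsilon_J)+o(1)$.

Otherwise some index $\beta=(w',j')$ with $w'\ne w$ contributes to one configuration, and is absent or different in the other. This requires $w'\in\mathcal U_\alpha$, or $w\in\mathcal U_\beta$, or a further path of $\eta\cup\eta'$ in $\mathcal U_\alpha\cap\mathcal U_\beta$. Put
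$$\chi_{\alpha\beta}=1\{w'\in\mathcal U_\alpha\}+1\{w\in\mathcal U_\beta\}+2\Pi(\mathcal U_\alpha\cap\mathcal U_\beta).$$
If $\beta$ contributes to $\Xi(\eta)$, then $\eta'$ avoids $\mathcal S_\alpha$ and the other paths of $\eta$ avoid $\mathcal S_\beta$. If it contributes to $\Xi(\eta^\alpha+w)$, then $w\notin\mathcal S_\beta$ and the other paths of $\eta^\alpha$ avoid $\mathcal S_\alpha\cup\mathcal S_\beta$. Conditioning a Poisson process to avoid a set only lowers its intensity. So a second use of the Mecke formula bounds the remaining error by twice
$$\iint\big(p_\alpha p_\beta+q_{\alpha\beta}1\{w\notin\mathcal S_\beta\}\big)\chi_{\alpha\beta}\,d\alpha\,d\beta .\tag{10}$$

*Part 3 (estimation).* For far windows, $q_{\alpha\beta}\le2p_\alpha p_\beta$. By Lemma 3.1(1), they contribute $o((\mu N)^2)=o(1)$ to (10).

For near windows, $\chi_{\alpha\beta}=O(L)$, and it vanishes unless $|x_\alpha-x_\beta|\le L^{C_2}r$. Given either index, the other therefore ranges over a set of measure at most $L^C$. By (6), (7) and Lemma 3.1(2), the bracket in (10) is at most $(p_\alpha+p_\beta)e^{-L^c}$. So near windows contribute at most $L^Ce^{-L^c}\mu N=o(1)$. Let $n\to\infty$ and then $J\to\infty$. ∎

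We can now prove the main theorem.

**Theorem 3.1.** *Assume (H1), and assume either (H2) or $T=O(\tau)$. Then*
$$\mathbf P(G_t\text{ is connected for all }t\in[0,T])=e^{-\Lambda(T)}+o(1).$$
*If $\mu N\to\infty$, then $\Lambda(T)\to\infty$. If $\mu N=O(1)$, then $\Lambda(T)\asymp\mu N$ and the following hold.*

1. *A.a.s., for all $t\in[0,T]$, the graph $G_t$ consists of one component together with isolated vertices.*
2. *The set of times at which $G_t$ is disconnected is within $o(1)$ in total variation of the union of a Poisson$(\Lambda(T))$ number of independent sets, each distributed as $I_1$ given $I_1\ne\emptyset$.*

*Proof.* Suppose $\mu N=O(1)$. By Theorem 2.1, some $G_t$ is split with probability $O(\mu NL^{1-d})=o(1)$. Otherwise $G_t$ is disconnected exactly on $\bigcup_iI_i$. Lemma 3.2 and Proposition 3.1 give the assertions.

By passing to subsequences, it remains to treat $\mu N\to\infty$. Fix a large $U$. If $\mu$ is bounded, shorten $T$ until $\mu N=U$. If $\mu\to\infty$, take $T=0$, so that the motion plays no role, and increase $r$ until $\mu=U$. These changes decrease $\Lambda$ and increase the probability of connectivity. So the original quantities are at least $cU$ and at most $e^{-cU}+o(1)$, respectively. Let $U\to\infty$. ∎

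Let $M_T$ be the least radius for which the graph is connected throughout $[0,T]$. Let $M_T'\le M_T$ be the least radius for which no vertex is isolated during $[0,T]$. Call the motion *homogeneous* if $D$ is the torus and $X(t)=X(0)+\xi(t)$, with $X(0)$ uniform and independent of $\xi$.

**Theorem 3.2.** *Assume that (H1) and (H2) hold, with the same $\tau$, for all radii $(1+o(1))r$.*

1. *If $\mu\to0$, then $T^*=\inf\{T:\Lambda(T)\ge1\}\asymp\tau/\mu$. The time of the first disconnection, divided by $T^*$, converges to the exponential law of mean 1.*
2. *If $\mu N\asymp1$, then $(M_T-r)/\delta$ is tight, and a.a.s. $M_T=M_T'$.*
3. *If $\mu N\asymp1$ and the motion is homogeneous, then $\theta_dnM_T^d-L-\log\Lambda(T)$ converges to the Gumbel law.*

*Proof. Statement 1.* Theorem 3.1 gives the order of $T^*$. Since $\Lambda(T+\tau)-\Lambda(T)=O(\mu)$, we have $\Lambda(T^*)\to1$. For $T=O(\tau/\mu)$, Lemma 3.2 and stationarity give
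$$\Big|\Lambda(T)-\frac T{J\tau}\Lambda(J\tau)\Big|\le\epsilon_J+o(1).\tag{11}$$
Hence $\Lambda(uT^*)\to u$ for every fixed $u$, and Theorem 3.1 applies.

*Statement 2.* By Lemma 2.1, changing the radius by $u\delta$, with $|u|=o(L)$, changes $m$ by at least $c|u|$ everywhere and by $O(|u|)$ on $R_A$. If $u\to\infty$ slowly, Theorem 3.1 shows that a.a.s. $M_T$ lies in $[r-u\delta,r+u\delta]$. This proves tightness.

For fixed $u$, apply Theorem 2.1 at radius $r-u\delta$ in each window. A.a.s. no $G_t$ is split for any radius in this interval. At a radius in $[M_T',M_T)$, however, some $G_t$ is split. Letting $u\to\infty$ gives the equality.

*Statement 3.* Define $r_u$ by $\theta_dnr_u^d=L+u$, so that $r_u=r+(u/d+o(1))\delta$. Consider a vertex which starts a window at the origin, among the paths of $\eta$. Let $P(u)$ be the probability that it is isolated at radius $r_u$ at some time of the window. Only starting points within $2r$ matter, so we may regard them as a homogeneous Poisson process in $\mathbb R^d$, marked independently by their displacements.

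For fixed $v>0$, move each starting point $z$ radially so that $\theta_dn|z|^d$ increases by $v$, and keep its mark. The result is the Poisson process conditioned to avoid the central ball of mass $v$. This event has probability $e^{-v}$ and is necessary for isolation.

The map moves every point by $o(r)$. If $|z|\sim r$, it increases the distance to our vertex by $(v/d+o(1))\delta$ throughout the window, because all displacements are $o(r)$. So for each $\epsilon>0$ and large $n$,
$$P(u+v+\epsilon)\le e^{-v}P(u)\le P(u+v-\epsilon).$$
It follows that $P(u)\sim e^{-u}P(0)$ for every fixed $u$. Sum over the windows, use Part 1 of Proposition 3.1, and let $J\to\infty$. The value of $\Lambda$ at radius $r_u$ is then $e^{-u}\Lambda(T)+o(1)$. Theorem 3.1 completes the proof. ∎

Hypothesis (H2) cannot simply be dropped. On the two-dimensional torus put $r_c=\sqrt{\log n/(\pi n)}$ and $r=15r_c$. Let each vertex perform Random Waypoint motion in a disc of radius $10r_c$ about its own uniform centre. Isolation requires a ball of radius $5r_c$ with at most one centre, which has probability $O(n^{-10})$. So $\Lambda(T)\to0$ for every $T$. Yet all vertices will at some time lie outside two given parallel bands of width $18r_c$. For sufficiently large $T(n)$, the graph is therefore a.a.s. disconnected at some time.

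## 4 Connectivity Periods

In this section the speed is bounded by a constant, so (H1) holds for any $\tau\asymp\delta$. By stationarity, the velocity $V=X'(0)$ exists almost surely. Let $V_x$ have the law of $V$ given $X(0)=x$, and assume that this law is weakly continuous in the interior of $D$. Assume also that the motion is *recurrent*: almost surely the $n$ vertices visit every nonempty open subset of $D^n$. This excludes periods which last forever.

Let $(\mathcal A_t)$ be one of the events of connectivity, disconnectivity, or isolation of vertex 1. Suppose that $\varrho=\lim_{h\downarrow0}h^{-1}\mathbf P(\mathcal A_0\setminus\mathcal A_h)$ is finite and positive. Up to a null set of times, $\mathcal A$ then holds on a locally finite union of intervals, its *periods*, which begin at rate $\varrho$. By the Palm inversion formula (see [10]), the length $\ell$ of a typical period satisfies
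$$\mathbf P(\mathcal A_s\text{ for almost all }s\in[0,t])=\varrho\,\mathbf E(\ell-t)^+,\qquad\mathbf P(\mathcal A_0)=\varrho\,\mathbf E\ell.\tag{12}$$
The second identity is the continuous-time form of the one used in [5]. We write $\ell_C$ and $\ell_D$ for the lengths of typical connectivity and disconnectivity periods.

On pairs $(x,y)$ with $y=x+re$ and $|e|=1$, define the measure
$$d\sigma=n^2r^{d-1}f(x)f(y)\,\mathbf E\big((V_x-V_y)\cdot e\big)^+\,dx\,de,$$
where the two velocities are independent. Put $\lambda=\int e^{-m(x)}\,d\sigma$. On $R_A$, both marginals of $\sigma$ are at most $C\nu/\delta$, so $\lambda=O(\mu/\delta)$.

**Theorem 4.1.** *If $\mu=O(1)$ and $\lambda\ge c\mu/\delta$, then connectivity periods begin at rate $\varrho\sim\lambda e^{-\mu}$, and*
$$\mathbf E\ell_C\sim\frac1\lambda,\qquad\mathbf E\ell_D\sim\frac{e^\mu-1}\lambda .$$

*Proof.* We begin with a formula of Rice type. Fix $n$ and let $h\downarrow0$. Two different pairs change their adjacency during $[0,h]$ with probability $O(h^2)$. To first order, a pair at distance $r+uh$ becomes adjacent when $0<u<(V_x-V_y)\cdot e$. Hence isolation periods, summed over the vertices, end at rate
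$$(1-1/n)\int(1-m(x)/n)^{n-2}\,d\sigma\sim\lambda.$$
In the same way,
$$\varrho=\tfrac12(1-1/n)\int\mathbf P(xy\text{ is pivotal})\,d\sigma .$$
Here $x,y$ are added to a sample $\mathcal Y$ of $n-2$ points. Pivotal means that, without the edge $xy$, there are exactly two components, one containing $x$ and the other $y$. The results of Sections 2 and 3 are unaffected by omitting one or two vertices.

*Case 1 (neither component is a single vertex).* By symmetry, let $y$ be in the component with more vertices, and delete it. The remaining graph has $O(1)$ components, since each has a vertex in $B_y$. It is therefore split. The point $y$ is within $r$ of every component, and at distance exactly $r$ from the component $S$ of $x$.

We integrate over $y$ first. Outside a negligible event, Theorem 2.1(1) confines $y$ to a ball of radius $O(r)$ on which $nf=O(Lr^{-d})$. For each $S$, the possible positions have surface area $O(r^{d-1})$. Indeed, the cones which join them to their nearest vertices in $S$ have disjoint interiors, and lie in a ball of radius $O(r)$. By Theorem 2.1(2), this case contributes $O(\mu L^{1-d}\cdot L/r)=o(\lambda)$.

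*Case 2 (one component is a single vertex).* Let $\mathcal Y^x$ be the sample conditioned to avoid $B_x$. Up to a negligible term, the contribution is
$$(1+o(1))\int_{x\in R_A}e^{-m(x)}\,\mathbf P(\mathcal Y^x\cup\{y\}\text{ is connected})\,d\sigma .$$
The event here coincides with the absence of isolated vertices in $\mathcal Y^x$, except in three situations:

- $\mathcal Y^x$ is split;
- $\mathcal Y^x$ has an isolated vertex within $2r$ of $x$;
- $y$ has no neighbour in $\mathcal Y^x$.

The first contributes $o(\mu/\delta)$ by Theorem 2.1 applied to $\mathcal Y\cup\{x\}$. The other two contribute $O(Le^{-cL}\mu/\delta)$ by (4).

Now obtain $\mathcal Y^x$ from $\mathcal Y$ by resampling the points in $B_x$, whose expected number is $O(L)$. Suppose that neither sample has an isolated vertex within $2r$ of $x$; for $\mathcal Y$ this fails with probability $O(Le^{-L})$. Their isolated vertices then agree, unless a resampled point is isolated or lands next to an isolated vertex of $\mathcal Y$. These events have probability $O(Le^{-L/2}+Lr^d)=o(1)$. By Theorem 3.1 with $T=0$, the sample $\mathcal Y$ has no isolated vertex with probability $e^{-\mu}+o(1)$. This proves $\varrho\sim\lambda e^{-\mu}$.

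Finally, $G_0$ is disconnected with probability $(1+o(1))(1-e^{-\mu})$. This follows from Theorem 3.1 if $\mu\asymp1$, and from Theorem 2.1 and (8) if $\mu\to0$. Apply (12). ∎

Now suppose that the motion is homogeneous, that its law does not depend on $n$, and that $V$ is not constant. Define
$$\phi(v)=\mathbf E|v-V|,\qquad\bar\phi=\mathbf E\phi(V),\qquad\tau=\frac1{\theta_{d-1}nr^{d-1}}\asymp\delta .$$
Since $\int(v\cdot e)^+de=\theta_{d-1}|v|$, we have $\lambda=\mu\bar\phi/\tau$. Let $\mathsf G$ be the law with
$$\mathsf G(t,\infty)=\mathbf E\big[\phi(V)e^{-t\phi(V)}\big]/\bar\phi .$$

**Theorem 4.2.** *In this setting let $\mu\to\mu_0\in[0,\infty)$, and assume (H2) if $\mu_0=0$. Then $\Lambda(T)=\mu+\lambda T+o(1)$ whenever $\lambda T=O(1)$, and $\lambda\ell_C$ converges to the exponential law of mean 1. Moreover:*

1. *If $\mu_0>0$, the isolation periods, in time units of $\tau$, converge on bounded intervals to the service intervals of the stationary $M/\mathsf G/\infty$ queue with arrival rate $\mu_0\bar\phi$. The variable $\ell_D/\tau$ converges in law to the busy period of this queue.*
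2. *If $\mu_0=0$, then $\ell_D/\tau$ converges in law to $\mathsf G$.*

*Proof.* Condition on the path of vertex 1, with velocity $v$ at time 0. Up to time $t\tau$, its displacement relative to another vertex is uniformly within $o(\tau)$ of a straight motion, almost surely. So the ball of radius $r$ carried along this relative path sweeps out volume
$$\theta_dr^d+\theta_{d-1}r^{d-1}t\tau|v-V|+o(1/n).$$
The union of its first and last positions has the same expansion. By bounded convergence,
$$n\mathbf P(1\text{ is isolated throughout }[0,t\tau])\sim n\mathbf P(1\text{ is isolated at }0\text{ and }t\tau)\sim\mu\,\mathbf Ee^{-t\phi(V)}.\tag{13}$$
For a typical isolation period, (12) and (13) give $\mathbf E(\ell/\tau-t)^+\to\mathbf Ee^{-t\phi(V)}/\bar\phi$ for all $t\ge0$. These functions are convex, so their derivatives converge. Thus $\ell/\tau$ converges to $\mathsf G$, together with its mean.

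The expected number of isolation periods which meet $[0,J\tau]$ is $\mu+\lambda J\tau+o(\mu)$. Those which meet it in length less than $\epsilon\tau$ account for $O(\epsilon\mu)+o(\mu)$. If a vertex has two longer ones, then it is isolated at two points of a grid of mesh $\epsilon\tau/2$, but not throughout the interval between them. By (13), the expected number of such vertices is $o(\mu)$, and each has at most $J/\epsilon$ longer periods.

Letting $\epsilon\to0$, we see that vertices with more than one period account for $o(\mu)$ periods in expectation. Therefore $\Lambda(J\tau)=\mu+\lambda J\tau+o(\mu)$ for each fixed real $J$. When $\mu_0=0$, (11) extends the formula for $\Lambda$ to $T=O(1/\lambda)$. Now Theorems 3.1 and 4.1 and (12) give $\mathbf E(\lambda\ell_C-t)^+\to e^{-t}$, which proves the exponential law.

Suppose $\mu_0>0$. Up to mass $o(1)$ and null sets of times, the intensity of $\Xi$ is carried by single intervals. After rescaling, it converges to the trace on the window of the intensity $\mu_0\bar\phi\,ds\,\mathsf G(d\ell)$ of intervals $[s,s+\ell]$. Proposition 3.1 gives the convergence to the queue. Covering $[0,t]$ is almost surely a continuity event for the limit. Also $\varrho\tau\to\mu_0\bar\phi e^{-\mu_0}$, which is the rate of busy periods. So (12) identifies the limit of $\ell_D/\tau$.

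Suppose $\mu_0=0$. By Theorem 2.1, (8) and (13), the graph is disconnected at almost all times of $[0,t\tau]$ with probability $\mu\mathbf Ee^{-t\phi(V)}+o(\mu)$. Apply (12) once more. ∎

## 5 Particular Mobility Models

**Lemma 5.1.** *Let a homogeneous motion have a law independent of $n$. Let $0<H\le1$ and $\sigma_t=\min(t,1)^H$. Suppose that $\sup_{0\le s\le t}|\xi(s)|/\sigma_t$ has uniformly sub-Gaussian tails for $t\le1$. Suppose also that $\mathbf P(\xi(t)\in B(y,u))\le C(u/\sigma_t)^c$ for all $t>0$ and all balls of the torus. Then (H1) and (H2) hold for any $\tau\asymp\delta^{1/H}$.*

*Proof.* Hypothesis (H1) is immediate. We have
$$m_t(x,y)=n\mathbf E\operatorname{Vol}(B_{x+\xi(t)}\cap B_y)\le CL(r/\sigma_t)^c.$$
With probability at least $1/2$ we have $|x+\xi(t)-y|\ge c\sigma_t$, so $\Delta_t(x,y)\ge cL\min(\sigma_t/r,1)$. Since $\sigma_t/r\asymp\min((t/\tau)^H/L,\,1/r)$, (H2) follows. ∎

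The lemma applies to fractional Brownian motion of index $H$ on the torus, including Brownian motion ($H=1/2$).

For the planar Random Walk model, fix the speed $s$ and the time between turns. We use continuous time, and give each vertex an independent uniform phase so that the motion is stationary. The displacement $\xi(t)$ contains a straight piece of length at least $c\min(t,1)$, whose direction is uniform and independent of the rest. So the lemma applies with $H=1$. The motion is recurrent because, as shown in [5], a vertex in any state has probability bounded below of being in a given ball after a fixed time. Here $\phi(V)=4s/\pi$ almost surely.

**Corollary 5.1.** *On the two-dimensional torus, fix $T>0$.*

1. *For the Random Walk model,*
$$\pi nM_T^2-\tfrac32\log n-\tfrac12\log\log n-\log\big(4\sqrt6\,sT/\pi^{3/2}\big)$$
*converges to the Gumbel law. Theorem 4.2 holds with $\lambda=8snr\mu/\pi$ and with $\mathsf G$ exponential.*
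2. *For fractional Brownian motion there is a bounded sequence $b_n$ such that*
$$\pi nM_T^2-\big(1+\tfrac1{2H}\big)\log n-\tfrac1{2H}\log\log n-b_n$$
*converges to the Gumbel law.*

*Proof.* Here $L=\pi nr^2$, $\mu=ne^{-L}$ and $\delta=(\pi nL)^{-1/2}$. Substitute these into Theorems 3.1 and 4.2 for Statement 1, and into Theorem 3.2(3) for Statement 2. ∎

Thus, at the static threshold, the number of isolated vertices in the Random Walk model is Markovian in the limit. The mean connectivity period is asymptotic to $\pi/(8\mu srn)$. The value printed in [5] for small steps is $\pi/(4srn)$. The final display there omits the factor $\mu$, and the probability that a given pair loses its edge in one small step is asymptotic to $2r\bar\phi=8sr/\pi$, twice the value used there.

We turn to the Random Waypoint model, with unit speed and no pauses. Let $D$ be the unit disc or a convex polygon, and put $Z=\iint_{D^2}|p-q|\,dp\,dq$. In stationarity the current leg $(p,q)$ has density $|p-q|/Z$, and the position is uniform on it [8, 10].

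Write $p=z-ue$ and $q=z+ve$, and let $a_\pm$ be the distances from $z$ to $\partial D$ in the directions $\pm e$. Then $(z,e,u,v)$ has density $(u+v)/Z$ on $0\le u\le a_-$, $0\le v\le a_+$. Position and direction therefore have joint density
$$\psi(z,e)=\frac{a_-a_+(a_-+a_+)}{2Z}.$$
The functions $a_\pm$ are concave in $z$, so $f=\int\psi\,de$ satisfies (1) with $a=3$. The motion is recurrent, since a vertex in any state may choose many consecutive waypoints in a given small ball.

Put the origin at a boundary point of the disc or at a corner of the polygon, and let $\mathcal K$ be the tangent cone there. For a unit vector $e\in\mathcal K$, let $l(e)$ be the length of the chord of $D$ from the origin in direction $e$. For $z\in\mathcal K$, let $a_{\mathcal K}(z,e)$ be the distance from $z$ to $\partial\mathcal K$ in direction $-e$. Define
$$\psi_{\mathcal K}(z,\pm e)=\frac{l(e)^2a_{\mathcal K}(z,e)}{2Z},\qquad f_{\mathcal K}=\int\psi_{\mathcal K}\,de,\qquad F(x)=\int_{B(x,1)}f_{\mathcal K},$$
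with $\psi_{\mathcal K}=0$ for all other arguments. Let $b_D$ be the least value of $F(0)$ over the choices of origin. For the unit square, $b_D\approx1.117$.

**Lemma 5.2.** *For fixed $A$, the set $R_A$ lies within $O(r)$ of the boundary of the disc, or of the corners of the polygon. Also $L=b_Dnr^3+o(1)$. For the disc,*
$$b_D=\frac{15}{8\pi},\qquad\mu\sim\frac{16}{3\pi}\,\frac{e^{-L}}{rL}.$$
*For a polygon, $\mu\sim k_DL^{-2}e^{-L}$ with a constant $k_D>0$.*

*Proof.* We first show that, near the origin,
$$\int|\psi(z,e)-\psi_{\mathcal K}(z,e)|\,de=O(|z|^{3/2}).\tag{14}$$
For the disc, let $z_2$ be the inward normal coordinate and $\theta$ the angle of $e$ with the tangent. Then $a_-a_+=2z_2-|z|^2$ and $a_-+a_+=2|\sin\theta|+O(|z|^{1/2})$, while $\psi_{\mathcal K}=2z_2|\sin\theta|/Z$.

At a corner, for $e\in\mathcal K$ we have $a_-=a_{\mathcal K}(z,e)=O(|z|)$ and $a_+=l(e)+O(|z|)$. If $e$ makes an angle $\theta>0$ with $\mathcal K\cup-\mathcal K$, then one of $a_\pm$ is $O(|z|)$ and the other is $O(\min(1,|z|/\theta))$. This proves (14), which gives $L=O(nr^3)$.

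At distance $h$ from the boundary, $f\ge ch$. In a polygon, at distance $\rho$ from the nearest corner, we have the stronger bound $f\ge ch\log(2\rho/h)$. To see this, use lines at angles $\theta\in[Ch/\rho,c]$ to the nearest side, which rise towards its farther end. For these, one of $a_\pm$ is $h/\sin\theta$ and the other is at least $c$. Integrating over $\Sigma_x\cap B_x$ gives $L\asymp nr^3$ and the location of $R_A$.

By (14), $m(rx)=nr^3F(x)+o(1)$ for bounded $x$. For the disc it suffices to take $x$ on the inward normal. The function $F$ is $C^1$, because $f_{\mathcal K}$ is continuous. Also
$$F(x)\ge\int_{B(0,1)\cap\mathcal K}f_{\mathcal K}(y+x)\,dy.$$
The right side is concave in $x\in\mathcal K$, equals $F(0)$ at the origin, and is strictly larger at the other points under consideration. So $F(x)\ge F(0)+c|x|$ on bounded sets of such points, and $L=b_Dnr^3+o(1)$.

Now $f_{\mathcal K}$ is homogeneous of degree one. By the substitution $z=\delta u$ and dominated convergence, each corner with $F(0)=b_D$ contributes to $\mu$ asymptotically
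$$n\delta^3e^{-L}\int_{\mathcal K}f_{\mathcal K}(u)e^{-\nabla F(0)\cdot u/b_D}\,du .$$
The other corners contribute less by a factor $O(e^{-cL})$, and $n\delta^3\sim L^{-2}/b_D$.

For the disc, $Z=128\pi/45$. So $f_{\mathcal K}=45z_2/(16\pi)$, $F(0)=15/(8\pi)$ and $\partial_2F(0)=45/32$. Hence
$$\mu\sim2\pi n\,\frac{45}{16\pi}\int_0^\infty h\,e^{-L-45nr^2h/32}\,dh\sim\frac{16}{3\pi}\frac{e^{-L}}{rL}.\qquad∎$$

**Lemma 5.3.** *The Random Waypoint model satisfies (H1) and (H2) for any $\tau\asymp\delta$.*

*Proof.* Hypothesis (H1) is clear. Let $x\in R_A$. On $B_x$ we have $a_-a_+=O(r)$, so $\psi=O(r)$. Given $X(0)\in B_x$, the initial direction $e$ therefore has a bounded density.

*Case 1 ($t\ge Kr$, with $K$ large).* Put $\rho=\sqrt{r\min(t,1)}$. The expected number of waypoints reached in a time interval of bounded length is bounded, since each leg has length at least $c$ with conditional probability at least $1/2$. Suppose $X(t)\in B_y$, and consider the last waypoint reached in $(0,t]$.

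- If it is farther than $2\rho$ from $y$, then the next waypoint lies in a sector of angle $O(r/\rho)$. This has total probability $O(r/\rho)$.
- If it is within $2\rho$ of $y$ and is not the first waypoint reached, then a fresh uniform waypoint fell in $B(y,2\rho)$. This has total probability $O(\rho^2)$.
- Otherwise, including when no waypoint is reached, $|x+te-y|=O(\rho)$. This has probability $O(\rho/t)$.

So $m_t(x,y)\le Cm(x)\sqrt{r/\min(t,1)}$. For large $K$ this also gives $\Delta_t(x,y)\ge m(x)-m_t(x,y)\ge L/2$.

*Case 2 ($\tau\le t<Kr$).* The bound on $m_t$ in (H2) is trivial. There is an arc $\Gamma$ of directions, of fixed length, for which $a_+\ge c$ at all points of $\Sigma_x$. Since $a_-\ge cr$ there, the paths which do not turn before time $t$ have density at least $cr$ on $\Sigma_x\times\Gamma$. By Lemma 2.1(3),
$$\Delta_t(x,y)\ge cnr^2\int_\Gamma\min(|y-te-x|,r)\,de\ge cnr^2\min(t,r)\ge c\min(t/\tau,L).\qquad∎$$

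**Theorem 5.1.** *For the Random Waypoint model there are constants $\kappa_D,\kappa_D'>0$ and $c_D\in\mathbb R$ such that the following hold.*

1. *If $\mu\to0$, the time of the first disconnection, multiplied by $\kappa_D\mu/\delta$, converges to the exponential law of mean 1.*
2. *For fixed $T>0$, a.a.s. $M_T=M_T'$, and the following variable converges to the Gumbel law:*
$$\begin{aligned}&\tfrac{15}{8\pi}nM_T^3-\tfrac23\log n+\tfrac23\log\log n-\log T-c_D&&\text{(disc)},\\&b_DnM_T^3-\tfrac13\log n+\tfrac43\log\log n-\log T-c_D&&\text{(polygon)}.\end{aligned}$$
3. *If $\mu=O(1)$, then $\mathbf E\ell_C\sim1/\lambda$ and $\mathbf E\ell_D\sim(e^\mu-1)/\lambda$, where $\lambda\sim\kappa_D'\mu/\delta$. For the disc,*
$$\lambda\sim\Big(\frac\pi2+\frac{16}{9\pi}\Big)r^{-2}\exp\Big(-\frac{15}{8\pi}nr^3\Big).$$

*Proof.* Take $\tau=\delta$. We first show that $\Lambda(J\delta)/\mu$ has a limit which does not depend on the sequence of radii.

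Condition on $X(0)=\delta u$, with $u$ in the interior of $\mathcal K$. By (14), the initial direction has limiting density $\psi_{\mathcal K}(u,\cdot)/f_{\mathcal K}(u)$. If it lies in $\mathcal K$, then a.a.s. the vertex does not turn before time $J\delta$. If it lies in $-\mathcal K$, the next waypoint is asymptotically uniform on the remaining segment to the boundary. The direction after that has limiting density proportional to $l^2$. Thus $\zeta(t)=(X(t\delta)-X(0))/\delta$ converges in law on $[0,J]$.

Let $E\subset[0,J]$ be a finite set containing 0. Consider the paths which start outside $B_{X(0)}$ and are adjacent to our vertex at some time of $\delta E$. They start in a shell of width $O(\delta)$. Those which turn before time $J\delta$ have density $O(\delta)$, and so have mass $O(nr\delta^2)=o(1)$. By (14), the total mass is
$$\frac1{b_D}\iint\psi_{\mathcal K}(e',e)\max_{t\in E}\big[(\zeta(t)-te)\cdot e'\big]\,de\,de'+o(1),$$
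where both integrals are over the unit circle.

Integrate over $u$ as in Lemma 5.2. It follows that the expected number of vertices isolated at all times of $\delta E$, divided by $\mu$, converges. By stationarity and inclusion–exclusion, so does the corresponding ratio for isolation at some time of a grid of mesh $\epsilon\delta$ in $[0,J\delta]$. Call the latter limit $\kappa_\epsilon(J)$. It is unchanged if the radius is replaced by $r-2\epsilon\delta$.

Isolation at radius $r$ implies isolation at radius $r-2\epsilon\delta$ at the nearest grid time. This change of radius multiplies $\mu$ by at most $e^{C\epsilon}$. Hence
$$\kappa_\epsilon(J)-o(1)\le\Lambda(J\delta)/\mu\le e^{C\epsilon}\kappa_\epsilon(J)+o(1).$$
Letting $\epsilon\to0$ shows that the ratio has a limit $\kappa(J)$. This limit is subadditive in $J$, so $\kappa_D=\lim\kappa(J)/J$ exists. By (11),
$$\Lambda(T)=\kappa_D\mu T/\delta+o(1)\qquad\text{if }\mu\to0\text{ and }\mu T/\delta=O(1).$$
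Lemma 3.2 gives $\kappa_D>0$. Statements 1 and 2 now follow from Theorems 3.1 and 3.2 and Lemma 5.2.

The same substitution $x=\delta u$ in the definition of $\lambda$ gives $\lambda\sim\kappa_D'\mu/\delta$ with $\kappa_D'>0$, so Theorem 4.1 applies. For the disc, let $V,V'$ be independent unit vectors with angular density $|\sin\theta|/4$, and let $e_\beta=(\cos\beta,\sin\beta)$. Then
$$\kappa_D'=\frac32\int_0^\pi\sin\beta\ \mathbf E\big((V-V')\cdot e_\beta\big)^+\,d\beta .$$
For $0\le\alpha\le\pi/2$, we have $\int_0^\pi\sin\beta\,|\cos(\beta-\alpha)|\,d\beta=\cos\alpha+\alpha\sin\alpha$. Changing variables to the half-sum and half-difference of the angles of $V$ and $V'$ gives
$$\kappa_D'=\frac32\int_0^{\pi/2}(\cos\alpha+\alpha\sin\alpha)\int_0^1|u^2-\sin^2\alpha|\,du\,d\alpha=\frac{3\pi^2}{32}+\frac13 .$$
Finally, $\mu/\delta\sim16e^{-L}/(3\pi r^2)$ by Lemma 5.2. ∎

## 6 Conclusion

For independent continuous motions which disperse, staying connected is asymptotically the same as avoiding isolated vertices, and different vertices become isolated independently. The probability of staying connected depends on the motion only through $\Lambda(T)$. We evaluated this quantity explicitly for homogeneous motions of bounded speed. For Random Waypoint mobility we evaluated it up to the constant $\kappa_D$, for which we have no closed form.

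Our hypotheses exclude motions with jumps and dependence between vertices, and we have not treated Random Waypoint mobility with pauses. The example at the end of Section 3 shows that, without dispersal, connectivity can fail in other ways. It would be interesting to determine the obstructions in that case.
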